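\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\ka}{\varkappa}
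\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathsf{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Binary jumps in continuum: the hydrodynamic limit and its compatibility with the Vlasov-type scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a dynamics of binary jumps, nearby points of a configuration in $\R^d$ hop in pairs. We consider periodic systems with symmetric rates of finite range. We prove, in every dimension and for all times, that in the diffusive scaling the particle density obeys a non-linear equation of porous medium type, and that locally Poissonian states remain locally Poissonian. The dynamics is in general non-gradient, it has frozen configurations, and its rates grow quadratically with the number of particles. We also prove that the diffusive limit can be taken together with the Vlasov-type limit, at an arbitrary relative speed. The result coincides with the diffusive limit of the Boltzmann-type kinetic equation of the model.
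\end{abstract}

\section{Introduction}

A configuration is a locally finite collection of points in $\R^d$, $d\in\N$, and we write $\Ga$ for the space of configurations. Finkelshtein, Kondratiev, Kutoviy and Lytvynov \cite{FKKL1,FKKL2} introduced a Markov dynamics on $\Ga$ in which particles can only move two at a time. With $p=(x_1,x_2)$ and $q=(y_1,y_2)$, its generator is
\begin{equation}\label{gen}
(LF)(\ga)=\sum_{\{x_1,x_2\}\subset\ga}\int_{\R^{2d}}c(p,q)\bigl(F(\ga\setminus p\cup q)-F(\ga)\bigr)\,dq .
\end{equation}
They proposed it as a simplest interacting counterpart, in continuum, of the exclusion process with its rich scaling limits. If $c(p,q)=c(q,p)$, all homogeneous Poisson measures are symmetrizing, and \cite{FKKL1} treats the corresponding equilibrium processes. In \cite{FKKL2}, a non-equilibrium evolution is constructed up to a time comparable with the mean time between two jumps of a particle. On this interval, the Vlasov-type scaling (generator $\eps L$, density of order $\eps^{-1}$) leads to the kinetic equation
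\begin{equation}\label{kin}
\partial_tk_t(x_1)=\int c(p,q)\bigl[k_t(y_1)k_t(y_2)-k_t(x_1)k_t(x_2)\bigr]\,dx_2\,dq .
\end{equation}

During such a time no mass travels a large distance. The aim of this paper is to derive the law of macroscopic transport. We place the system on a torus of side $N$, observe it at times $N^2t$, and let $N\to\infty$. Our main result (Theorem~\ref{main}) states that, starting from a Poisson measure with any bounded measurable intensity $\rho_0(\cdot/N)$, the empirical density converges for all $t\ge0$ to the solution of
\begin{equation}\label{pde}
\partial_t\rho=\nabla\cdot\bigl(\rho\,S(\rho)\nabla\rho\bigr).
\end{equation}
The matrix $S$ is given by a variational formula, and it is bounded, continuous and uniformly positive. The state remains locally Poissonian, also in the sense of specific entropy. The profile $\rho_0$ may vanish, no regularizing dynamics is added, and the rate may depend on the surrounding particles.

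Our second result (Theorem~\ref{joint}) concerns the generator $\eps L$ with $\eps=\eps_N\to0$ at an arbitrary speed. The limit is then \eqref{pde} with the explicit constant matrix $S_\infty=\lim_{z\to\infty}S(z)$, and the same equation is the diffusive limit of \eqref{kin}. At a finite density, \eqref{kin} predicts the correct diffusion matrix if and only if the centre of mass of a jumping pair has no drift (Proposition~\ref{propS}).

Three features separate this model from the classical setting of the entropy method \cite{GPV}. First, it is in general non-gradient. On the lattice, such systems are treated by the method of Varadhan and Quastel \cite{Var93,Qua}, which rests on a spectral gap estimate and a description of closed forms (see \cite{BS}), or by quantitative homogenization \cite{FGW}. In continuum, hydrodynamic limits are known, for example, for one-dimensional gradient diffusions \cite{Var91} and for the free Kawasaki dynamics \cite{KKOSS}. For uniformly elliptic non-gradient diffusions with Poisson equilibria, the diffusion matrix and the equilibrium fluctuations are studied in \cite{GGM,GMN}.

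Second, an isolated particle cannot move. Hence there are frozen configurations of positive density, there is no spectral gap, and \eqref{pde} fails for some initial states. The same happens for kinetically constrained lattice gases. A gradient model of this kind is treated in \cite{GLT}, see also \cite{BCSS}. For general non-cooperative models, \cite{Sha} proves that the diffusion coefficient is positive and discusses the difficulty of proving convergence.

Third, the jump rate in a unit volume is quadratic in the number of particles, so the entropy does not control it. For zero-range processes with superlinear rates, the porous medium equation is derived in \cite{GH1} when the mass of a particle tends to zero fast enough in terms of $N$; see also the sequel \cite{GH2}. We know of no published hydrodynamic limit for binary jumps, or for another system with all three features.

We pass to a weak limit in the rescaled gradient of the probability density. This adapts two-scale convergence \cite{All}, which was applied to exclusion processes in random media in \cite{Fag}. The limit is a closed form over a Poisson measure. To describe such forms, we use a pair of particles as a mobile cluster in the sense of \cite{BT,Sha}. We combine this with the chaos expansion (cf.\ the use of Hermite expansions in \cite{Sav}) and with a differential inequality in the intensity, which replaces the spectral gap. Frozen regions are excluded by comparing the microscopic and macroscopic entropy balances, in the spirit of \cite{Kos,FS}. We do not obtain a rate of convergence, and we do not treat non-periodic infinite systems.

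Section~2 fixes the assumptions and defines $S$. In Section~3 we describe the closed forms (Theorem~\ref{closed}). In Section~4 we find the local structure of any sequence of states with bounded dissipation (Propositions~\ref{loceq} and~\ref{grad}). Section~5 contains the hydrodynamic limit, and Section~6 the joint limit with the Vlasov-type scaling.

\section{Preliminaries}

We regard $\Ga$ as the Polish space of locally finite counting measures on $\R^d$ with the vague topology. Thus multiple points are allowed, although we keep the set notation. A function on $\Ga$ is \emph{local} if it depends only on the points in a bounded set, and $\F$ denotes the bounded continuous local functions. The Poisson measure of intensity $z\ge0$ is $\pi_z$, with expectation $E_z$. The value of a constant $C$ may change from line to line.

The $n$-th reduced Campbell measure of a finite measure $\mu$ on $\Ga$ is defined by
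\[
\int\Phi\,dC^n_\mu=\int\sum_{(x_1,\dots,x_n)}\Phi\bigl(\ga\setminus\{x_1,\dots,x_n\},x_1,\dots,x_n\bigr)\,\mu(d\ga),
\]
where the sum is over ordered tuples of distinct particles of $\ga$. The Mecke formula states that $C^n_{\pi_z}=z^n\pi_z\otimes dx_1\cdots dx_n$. Conversely, $\pi_z$ is the only probability measure with $C^1_\mu=z\mu\otimes dx$, see \cite[Chapter~4]{LP}.

Let $\Ga_0$ be the space of finite configurations, with the Lebesgue--Poisson measure $\la_z=\sum_n\frac{z^n}{n!}(dx)^n$. For $z>0$ the map
\begin{equation}\label{fock}
(\TT_zF)(\eta):=\sum_{\zeta\subset\eta}(-1)^{|\eta\setminus\zeta|}E_zF(\ga\cup\zeta)
\end{equation}
is unitary from $L^2(\Ga,\pi_z)$ onto $L^2(\Ga_0,\la_z)$, see \cite[Chapter~18]{LP}. By \eqref{fock},
\begin{equation}\label{add}
\TT_z[F(\cdot\cup x)](\eta)=\TT_zF(\eta)+\TT_zF(\eta\cup x),
\end{equation}
and the conditional expectation given $\ga\setminus\La$ becomes multiplication by $\1_{\{\eta\cap\La=\emptyset\}}$.

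We write $p+a=(x_1+a,x_2+a)$ and assume throughout that:
\begin{itemize}
\item[(c1)] $c\ge0$ is continuous, symmetric in $x_1,x_2$ and in $y_1,y_2$, and $c(p,q)=c(q,p)=c(p+a,q+a)$ for all $a\in\R^d$;
\item[(c2)] $c(p,q)=0$ if $\diam(p\cup q)>1$, and $c(0,0,0,0)>0$.
\end{itemize}
The value $1$ of the range is only a choice of unit. More generally, we allow the rate in \eqref{gen} to be $\ka(\ga\setminus p;p,q)\,c(p,q)$. Here $\ka(\ga;p,q)$ is continuous, lies between two positive constants, has the same permutation symmetries as $c$, is invariant under simultaneous translations, and depends only on the points of $\ga$ within a fixed distance of $p\cup q$. The model of \cite{FKKL2} is the case $\ka\equiv1$.

A pair $p$ is \emph{mobile} if $c(p,\cdot)\not\equiv0$, and a configuration is \emph{frozen} if it contains no mobile pair. Let $\rho_*$ be the supremum of the intensities of translation invariant probability measures on frozen configurations. Fix $r_0>0$ such that $c$ is bounded away from zero when $\diam(p\cup q)\le3r_0$, and let $B$ be the open ball of radius $r_0$ around the origin. A frozen configuration has at most one point in each translate of $B$, so $\rho_*<\infty$.

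Fix a continuous, compactly supported probability density $\vartheta$ on $\R^d$ which is positive on $\overline B$. We put
\[
m(dp,dq):=\tfrac14\vartheta(x_1)c(p,q)\,dp\,dq,\qquad \Si(p,q):=y_1+y_2-x_1-x_2 .
\]
For functions $w(\ga;p,q)$, let $(w,w')_z:=E_z\int\ka\,ww'\,dm$, with norm $\|\cdot\|_z$. For $F\in\F$, put
\begin{equation}\label{wF}
w_F(\ga;p,q):=\int_{\R^d}\bigl[F\bigl((\ga\cup q)-a\bigr)-F\bigl((\ga\cup p)-a\bigr)\bigr]da .
\end{equation}
This function is bounded and continuous. Let $\HH_z$ be the closure of $\{w_F:F\in\F\}$ in the norm $\|\cdot\|_z$. For $z>0$ we define symmetric matrices by
\begin{equation}\label{defS}
\xi\cdot S(z)\xi:=\inf_{F\in\F}\|\xi\cdot\Si+w_F\|_z^2,\qquad S_\infty:=\int\Si\otimes\Si\,dm .
\end{equation}
Let $w^*_e$ be the orthogonal projection of $e\cdot\Si$ onto $\HH_z^\perp$, $e\in\R^d$. Then
\begin{equation}\label{proj}
(w,w^*_e)_z=e\cdot S(z)\xi\qquad\text{for } w\in\xi\cdot\Si+\HH_z .
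\end{equation}

Let $\beta$ be a continuous probability density with compact support in $B^2=B\times B$. We have $E_zw_F=g(q)-g(p)$, where $g(p)=\int E_z[F((\ga\cup p)-a)-F(\ga-a)]\,da$ is translation invariant. Hence, for $|a|\le r_0$,
\begin{equation}\label{slope}
E_z\iint\beta(p)\beta(q-a)\,w\,dp\,dq=2\,\xi\cdot a\qquad\text{for } w\in\xi\cdot\Si+\HH_z .
\end{equation}
The left-hand side is at most $C\|w\|_z$. Together with the choice $F=0$ in \eqref{defS}, this gives
\begin{equation}\label{ell}
C^{-1}|\xi|^2\le\xi\cdot S(z)\xi\le C|\xi|^2,\qquad z>0 .
\end{equation}

We call a bounded open set $O\subset\R^{2d}$ \emph{admissible} if there are $\delta>0$ and a non-empty bounded open set $O'$ such that $c\ge\delta$ on $(O+a)\times O'$ for $|a|\le\delta$. The set $B^2$ is admissible, and every mobile pair has an admissible neighbourhood.

\begin{lemma}\label{move}
Let $O$ be admissible, $a\in\R^d$ and $k=\lfloor|a|/\delta\rfloor+1$. For every measurable $g$ on $\R^{2d}$,
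\[
\int_O\int_{O+a}|g(q)-g(p)|^2dq\,dp\le C_O\,k\sum_{i=0}^k\int_{O+ia/k}\int_{\R^{2d}}c(p,q)|g(q)-g(p)|^2dq\,dp .
\]
\end{lemma}

\begin{proof}
Choose $p_i\in O+ia/k$ and $q_i\in O'+ia/k$ independently and uniformly. On each link of the path $p_0,q_0,p_1,\dots,q_{k-1},p_k$ we have $c\ge\delta$. Apply the Cauchy--Schwarz inequality to the telescoping sum for $g(p_k)-g(p_0)$.
\end{proof}

We will also use the following standard fact.

\begin{lemma}\label{weak}
Let $\alpha_N\to\alpha$ be weakly convergent finite measures on a Polish space, and let $\int g_N^2d\alpha_N\le C$. Then $g_N\alpha_N\to g\alpha$ weakly along a subsequence, for some $g\in L^2(\alpha)$. Along this subsequence, $\int\psi g^2d\alpha\le\liminf\int\psi g_N^2d\alpha_N$ for all bounded continuous $\psi\ge0$.
\end{lemma}

\begin{proof}
Since $\int_A|g_N|\,d\alpha_N\le C\alpha_N(A)^{1/2}$, the measures $g_N\alpha_N$ are bounded and tight. A limit point is a bounded functional on $L^2(\alpha)$. Finally, $\int\psi g^2d\alpha$ is the supremum of $\int\psi(2\Phi g-\Phi^2)\,d\alpha$ over bounded continuous $\Phi$.
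\end{proof}

\section{Closed forms}

In this section $\ka\equiv1$. A general $\ka$ changes the norms by bounded factors and does not change $\HH_z$, so Lemma~\ref{helper} and Theorem~\ref{closed} remain valid for it.

A \emph{cocycle at intensity} $z>0$ is a measurable function $V(\ga;x,y)$ which satisfies, for $\pi_z$-a.a.\ $\ga$ and a.a.\ values of the other variables,
\begin{gather}
V(\ga+a;x+a,y+a)=V(\ga;x,y)\quad\text{for each }a\in\R^d,\label{C1}\\
V(\ga;x,y)+V(\ga;y,v)=V(\ga;x,v),\label{C2}\\
\begin{split}
&V(\ga\cup x_2;x_1,y_1)+V(\ga\cup y_1;x_2,y_2)\\
&\qquad=V(\ga\cup x_1;x_2,y_2)+V(\ga\cup y_2;x_1,y_1).
\end{split}\label{C3}
\end{gather}
The common value $w(\ga;p,q)$ in \eqref{C3} is the \emph{closed form} of $V$. No integrability of $V$ is assumed, since the dynamics only controls $w$.

Fix a typical $\ga$ and a typical base point in $(\R^d)^n$. Move its coordinates one at a time to $x_1,\dots,x_n$ and add up the corresponding values of $V$, with the other $n-1$ points added to $\ga$. By \eqref{C3}, the sum does not depend on the order of the moves. So, by \eqref{C2}, its increment in any coordinate is given by $V$. After symmetrization we get a function $U$ on $\Ga_0$, depending on $\ga$, such that a.e.
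\begin{equation}\label{pot}
\begin{aligned}
V(\ga\cup\eta;x,y)&=U(\eta\cup y)-U(\eta\cup x),\\
w(\ga\cup\eta;p,q)&=U(\eta\cup q)-U(\eta\cup p).
\end{aligned}
\end{equation}
Using chains of overlapping balls, we can bound $\iint_{|x|,|y|\le r}V^2$ by a constant times a finite sum of integrals $\iint_{(B+a)^2}V^2$. Thus the estimates below for $x,y\in B$ extend to any bounded set, and we use this without further comment. Put
\[
W(\ga):=\iint_{B^2}V(\ga;x,y)^2dx\,dy,\qquad A_a:=\{\ga:|\ga\cap(B+a)|\ge2\}.
\]

\begin{lemma}\label{helper}
With a constant $C$ which does not depend on $z$ or $a$,
\[
\int_BE_zW(\ga\cup v)\,dv\le C\|w\|_z^2,\qquad E_z[W\1_{A_a}]\le Cz(1+|a|)^2\|w\|_z^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{pot}, $V(\ga\cup v;x,y)=w(\ga;(x,v),q)-w(\ga;(y,v),q)$. Squaring and integrating over $x,y,v\in B$ and $q\in B^2$ gives the first bound. Let $n=|\ga\cap B|$. By the Mecke formula, this bound says that $E_z[nW]\le Cz\|w\|_z^2$. It remains to consider the event $n=0$, for which
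\[
E_z[W\1_{A_a}\1_{\{n=0\}}]\le z^2\int_{(B+a)^2}E_z\bigl[\1_{\{n(\ga)=0\}}W(\ga\cup p)\bigr]dp .
\]
By \eqref{pot},
\[
V(\ga\cup p;x,y)=V(\ga\cup q;x,y)+w(\ga\cup x;p,q)-w(\ga\cup y;p,q).
\]
We square this and average over $q\in B^2$. By the Mecke formula in $q$, the first term contributes at most $CE_z[W\1_{\{n=2\}}]\le Cz\|w\|_z^2$. By the Mecke formula in $x$ or $y$, each of the other terms contributes at most
\[
Cz\int_{(B+a)^2}\int_{B^2}E_z\bigl[\1_{\{n=1\}}w(\ga;p,q)^2\bigr]dq\,dp .
\]
By Lemma~\ref{move} and \eqref{C1}, this is at most $Cz(1+|a|)^2\|w\|_z^2$.
\end{proof}

For a function $G$ on $\Ga_0$, we put
\begin{align*}
\partial G(\eta;x,y)&:=G(\eta\cup y)-G(\eta\cup x),\\
\dd G(\eta;p,q)&:=G(\eta\cup q)-G(\eta\cup p)+\partial G(\eta;x_1,y_1)+\partial G(\eta;x_2,y_2).
\end{align*}

\begin{proposition}\label{series}
Let $V$ be a cocycle at intensity $z$ with $\|w\|_z\le1$. Then $\TT_zw=\dd G$ for a function $G$ such that $\partial G$ is translation invariant. The power series
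\[
Y(s):=\iint_{B^2}\int_{\Ga_0}|\partial G|^2\,d\la_s\,dx\,dy=\sum_{n\ge0}b_ns^n
\]
satisfies
\begin{align}
Y(s)&\le C_z(z-s)^{-2/d}&&\text{for } z/2\le s<z,\label{blow}\\
Y(z/4)&\le C&&\text{for } z\ge2,\label{high}
\end{align}
where the last constant does not depend on $z$.
\end{proposition}

\begin{proof}
Choose $a_k$ with $|a_k|=2r_0k$ on a ray, and let $R(\ga):=\min\{k\ge1:\ga\in A_{a_k}\}$. This function decreases in $\ga$ and is geometrically distributed under each $\pi_s$, $s>0$. By Lemma~\ref{helper}, $E_z[WR^{-4}]\le Cz$. For $0<s<z$, put
\[
V_s(\ga;x,y):=\int V(\ga\cup\ga';x,y)\,\pi_{z-s}(d\ga'),
\]
and define $W_s$ accordingly. Since $R(\ga\cup\ga')\le R(\ga')$, the Cauchy--Schwarz inequality shows that the integral converges absolutely and that
\begin{equation}\label{crude}
E_sW_s\le E_z[WR^{-4}]\,E_{z-s}R^4\le Cz\,E_{z-s}R^4<\infty .
\end{equation}
Thus $V_s$ is a cocycle at intensity $s$. By Jensen's inequality, its closed form has norm at most $1$.

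The function $E_sV_s(\ga\cup\eta;x,y)=E_zV(\ga\cup\eta;x,y)$ does not depend on $s$, and it satisfies \eqref{C1}--\eqref{C3} with $\eta$ in place of $\ga$. Let $\bar U$ be its potential as in \eqref{pot}, and let $G(\eta):=\sum_{\zeta\subset\eta}(-1)^{|\eta\setminus\zeta|}\bar U(\zeta)$. By \eqref{fock}, $\TT_sV_s=\partial G$ and $\TT_zw=\dd G$. In particular, $Y(s)=E_sW_s<\infty$ for $s<z$.

Let $s\in[z/2,z)$ and $r\ge1$. Choose $k\ge r^d$ disjoint balls $B+v_i$ with $|v_i|\le Cr$. For $F\in L^2(\pi_s)$, let $F_i$ be its conditional expectation given the points outside $B+v_i$. As $F_i$ is independent of $A_{v_i}$,
\[
\pi_s(A_0)\,E_sF^2\le2E_s[F^2\1_{A_{v_i}}]+3E_s(F-F_i)^2 .
\]
Since the balls are disjoint, $\sum_iE_s(F-F_i)^2\le\int|\eta|\,|\TT_sF|^2d\la_s$. We take $F=V_s(\cdot;x,y)$, integrate over $B^2$, average over $i$, and apply Lemma~\ref{helper} to $V_s$. This gives
\[
Y(s)\le C_1\bigl(r^2+r^{-d}Y'(s)\bigr),
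\]
where $C_1$ depends on $z$. If $Y(s)\ge2C_1$, the choice $r^2=Y(s)/(2C_1)$ yields $-(Y^{-d/2})'(s)\ge1/C_2$. Because $Y$ increases, this then holds on all of $[s,z)$, so $Y(s)^{-d/2}\ge(z-s)/C_2$. This proves \eqref{blow}.

By \eqref{add}, we have $\int_{\R^d}\iint_{B^2}E_s|V_s(\ga\cup v)-V_s(\ga)|^2dx\,dy\,dv=Y'(s)$. The first bound of Lemma~\ref{helper} therefore gives $Y\le C_3(1+Y')$ on $(0,z)$, with $C_3$ independent of $z$. Hence $(Y(s)-C_3)e^{-s/C_3}$ is non-decreasing. For $z\ge2$, \eqref{crude} gives $Y(z/2)\le Cz$. So $Y(z/4)\le C_3+Cze^{-z/(4C_3)}$, which proves \eqref{high}.
\end{proof}

Let $\G$ be the space of bounded, measurable, translation invariant functions $G$ on $\Ga_0$ which vanish when $|\eta|\le1$, and also when $|\eta|$ or $\diam\eta$ is large enough.

\begin{theorem}\label{closed}
Let $w$ be the closed form of a cocycle at intensity $z$, with $\|w\|_z<\infty$. Then $w\in\xi\cdot\Si+\HH_z$ for some $\xi\in\R^d$. Moreover, $\TT_z\HH_z$ is the closure $\overline{\dd\G}$ of $\dd\G$ in $L^2(\la_z\otimes m)$.
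\end{theorem}

\begin{proof}
\emph{Step 1: $\dd\G\subset\TT_z\HH_z$.} For $G\in\G$, put $g(\eta):=G(\eta)|\eta|^{-1}\sum_{x\in\eta}\vartheta(x)$ and $F:=\TT_z^{-1}g$. Explicitly, $F(\ga)=\sum_{\eta\subset\ga}\int(-1)^{|\zeta|}g(\eta\cup\zeta)\,\la_z(d\zeta)$, with the sum over finite $\eta$. So $F$ depends only on $\ga\cap\La$ for a bounded open set $\La$, and it grows polynomially in $|\ga\cap\La|$. Since $\int g(\eta-a)\,da=G(\eta)$, formulas \eqref{add} and \eqref{wF} give $\TT_zw_F=\dd G$. For every function $F'$ of $\ga\cap\La$, the Mecke formula gives $\|w_{F'}\|_z^2\le C_{z,\La}E_z[(1+|\ga\cap\La|)^2F'^2]$. Approximating $F$ in this weighted norm by bounded continuous functions, we get $w_F\in\HH_z$.

\emph{Step 2: a single level.} Let $G$ be supported on $n$-point configurations, with $\partial G$ translation invariant and
\[
[G]^2:=\iint_{B^2}\int_{(\R^d)^{n-1}}|\partial G(\eta;x,y)|^2d\eta\,dx\,dy<\infty .
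\]
If $n=1$, then $\partial G$ is a measurable additive function of $y-x$. Hence $\dd G=\TT_z(\xi\cdot\Si)$ for some $\xi$. We claim that $\dd G\in\overline{\dd\G}$ if $n\ge2$. Moving a pair in two steps shows that $\|\dd G\|_{L^2(\la_z\otimes m)}\le C_{n,z}[G]$, so it suffices to approximate $G$ in the seminorm $[\,\cdot\,]$. Put
\[
G_r(\mathbf x):=(2r)^{-dn}\int_{[-r,r]^{dn}}\bigl(G(\mathbf x)-G(\mathbf x+\mathbf h)\bigr)d\mathbf h,\qquad\mathbf x\in(\R^d)^n .
\]
The integrand is a sum of $n$ values of $\partial G$. Therefore $G_r$ is symmetric, translation invariant and square integrable on $B\times(\R^d)^{n-1}$. It is a limit of elements of $\G$ in this $L^2$-norm, which dominates $[\,\cdot\,]$ up to a constant. By translation invariance, $\partial(G-G_r)$ is the convolution of $\partial G$, in the variable $\eta\in(\R^d)^{n-1}$, with a probability density bounded by $(2r)^{-d(n-1)}$. These convolution operators tend strongly to zero in $L^2$ as $r\to\infty$. Hence $[G-G_r]\to0$.

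\emph{Step 3: summation over the levels.} We may assume that $\|w\|_z\le1$. Take $G$ from Proposition~\ref{series}, and let $\xi$ correspond to its first level. For $\theta\in(2^{-1/2},1)$, put $G_\theta(\eta):=\theta^{|\eta|-1}G(\eta)$. Then
\[
\dd G_\theta=\theta^{|\eta|+1}\dd G+(1-\theta)\theta^{|\eta|}\bigl(\partial G(\eta;x_1,y_1)+\partial G(\eta;x_2,y_2)\bigr).
\]
By \eqref{blow},
\begin{equation}\label{bounded}
\|\dd G_\theta\|_{L^2(\la_z\otimes m)}\le1+C(1-\theta)Y(\theta^2z)^{1/2}\le1+C_z(1-\theta)^{1-1/d}.
\end{equation}
The function $\dd(G_\theta\1_{\{|\eta|\le n+1\}})$ equals $\dd G_\theta$ on the levels below $n$ and vanishes above $n$. On level $n$ its squared norm is at most $Cb_n(\theta^2z)^n$, which tends to zero. By Step~2, $\dd G_\theta$ thus lies in the closed affine space $\TT_z(\xi\cdot\Si)+\overline{\dd\G}$.

As $\theta\uparrow1$, the functions $\dd G_\theta$ converge to $\dd G$ on every level, and they are bounded by \eqref{bounded}. So they converge weakly, and $\TT_zw=\dd G$ lies in the same affine space. With Step~1 this proves the first assertion. Finally, each $w_F$ is the closed form of a cocycle, and for it $\xi=0$ by \eqref{slope}. This proves the second assertion.
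\end{proof}

\begin{proposition}\label{propS}
Let $\ka\equiv1$. For $w\in\xi\cdot\Si+\HH_z$,
\begin{equation}\label{meanfield}
|(w,\Si)_z-S_\infty\xi|\le Cz^{-1/2}\|w\|_z .
\end{equation}
The matrix $S(z)$ is non-decreasing in $z$, and $0\le S_\infty-S(z)\le Cz^{-1/2}$. For any $z>0$, the equality $S(z)=S_\infty$ holds if and only if
\begin{equation}\label{nodrift}
\int c(p,q)\,\Si(p,q)\,dq=0\qquad\text{for all }p .
\end{equation}
\end{proposition}

\begin{proof}
For $z<2$, \eqref{meanfield} follows from $|\xi|\le C\|w\|_z$. For $z\ge2$, we may assume by density and scaling that $w$ is the closed form of a cocycle and that $\|w\|_z=1$. Then $E_zw-\xi\cdot\Si=G(q)-G(p)$. The squared norm of this function in $L^2(m)$ is at most $Cb_1$, and $b_1\le C/z$ by \eqref{high}. This proves \eqref{meanfield}. Taking $w=w^*_\xi$, we get the bound on $S_\infty-S(z)$.

By Theorem~\ref{closed},
\[
\xi\cdot S(z)\xi=\inf_{G\in\G}\iint\bigl|\1_{\{\eta=\emptyset\}}\,\xi\cdot\Si+\dd G\bigr|^2d\la_z\,dm ,
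\]
which is non-decreasing in $z$. This equals $\xi\cdot S_\infty\xi$ for all $\xi$ exactly when $\int\Si\,(G(q)-G(p))\,dm=0$ for all $G\in\G$. By (c1), the last integral is $-2\int\Si\,G(p)\,dm$, which gives \eqref{nodrift}.
\end{proof}

\section{Local structure of states}

Let $\T_N:=\R^d/N\mathbb Z^d$ and $\T:=\T_1$. Finite configurations in $\T_N$ are identified with periodic elements of $\Ga$, and $|\ga|$ is the number of points per period. For large $N$, the operator $L$ generates a Markov jump process on such configurations. It conserves $|\ga|$, has bounded rates for each value of $|\ga|$, and is symmetric with respect to the Poisson measures on $\T_N$, again denoted by $\pi_z$. The empirical density and the empirical field are
\[
\varrho_N(\ga):=N^{-d}\sum_{x\in\ga}\delta_{x/N},\qquad Z_N(\ga):=N^{-d}\int_{\T_N}\delta_{(X/N,\,\ga-X)}\,dX .
\]
They are measures on $\T$ and on $\T\times\Ga$, respectively. If $|\ga|\le MN^d$, the pair $(\varrho_N,Z_N)$ lies in a fixed weakly compact metrizable set $\mathcal Z$. Removing one particle moves it by a distance which tends to zero uniformly as $N\to\infty$. Every limit point of $Z_N$ has the form $Z=du\,Z_u(d\ga)$, with $Z_u$ translation invariant.

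Let $f_t=f_t^N$, $t\in[0,T]$, be a measurable family of probability densities with respect to $\pi_1$ on $\T_N$. For $\eta\in\Ga_0$ we use the notation
\[
f[\eta]:=f_t\bigl(\ga\cup(\eta+X)\bigr),\qquad\A[\,\cdot\,]:=\int_0^Tdt\;N^{-d}\!\int_{\T_N}dX\int\pi_1(d\ga)\,[\,\cdot\,].
\]
Under $\A$, local functions on $\Ga$ are evaluated at $\ga-X$, and functions on $\Omega:=[0,T]\times\mathcal Z\times\T\times\Ga$ are evaluated at $(t,\varrho_N(\ga),Z_N(\ga),X/N,\ga-X)$. By the Mecke formula and symmetry, for bounded $\Theta$,
\begin{equation}\label{green}
\int_0^t\!\int f_s\,L\Theta\,d\pi_1\,ds=-N^d\,\A\Bigl[\1_{[0,t]}\int\ka\,(f[q]-f[p])(\Theta[q]-\Theta[p])\,dm\Bigr].
\end{equation}
We define the dissipation by
\[
\I_N(t):=4N^2\,\A\Bigl[\1_{[0,t]}\int\ka\,\bigl(\sqrt{f[q]}-\sqrt{f[p]}\bigr)^2dm\Bigr].
\]
In this section $f_t$ need not solve any equation. We assume only that
\begin{equation}\label{hyp}
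f_t(\ga)=0\ \text{ for }|\ga|>MN^d,\qquad\sup_N\I_N(T)<\infty .
\end{equation}
By Lemma~\ref{move}, for every admissible $O$,
\begin{equation}\label{far}
\A\int_O\int_{O+a}\bigl(\sqrt{f[q]}-\sqrt{f[p]}\bigr)^2dq\,dp\le C_O\,(1+|a|)^2N^{-2}.
\end{equation}
We first show that the quadratic rates are uniformly integrable.

\begin{lemma}\label{ui}
For every bounded $\La\subset\R^d$,
\[
\lim_{k\to\infty}\limsup_{N\to\infty}\A\bigl[f\,|\ga\cap\La|^2\1_{\{|\ga\cap\La|>k\}}\bigr]=0 .
\]
\end{lemma}

\begin{proof}
By covering, it suffices to take $\La=B$. Let $n=|\ga\cap B|$ and
\[
Q_k:=\A\bigl[f\,n(n-1)\1_{\{n\ge k+2\}}\bigr]=\A\Bigl[\1_{\{n\ge k\}}\int_{B^2}f[p]\,dp\Bigr]<\infty .
\]
Let $N^{-1}\le\delta\le1$. We average the inequality $f[p]\le2f[q]+2(\sqrt{f[q]}-\sqrt{f[p]})^2$ over $q\in(B+a)^2$ and $a\in[0,\delta N]^d$. By \eqref{far},
\[
Q_k\le C\delta^2+2\,\A\Bigl[\1_{\{n\ge k\}}(\delta N)^{-d}\int_{\T_N}\int_{B^2}f[q+a]\,dq\,da\Bigr].
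\]
The inner integral does not depend on $X$. Where it is non-zero, we have $|\ga|\le MN^d$, so the proportion of points $X$ with $n\ge k$ is at most $M|B|/k$. Hence
\[
Q_k\le C\delta^2+2M|B|\,\delta^{-d}k^{-1}Q_0 .
\]
Also $Q_0\le T(k+1)^2+Q_k$. Taking $\delta=1$ and $k$ large, we see that $Q_0$ is bounded in $N$. Now let $N\to\infty$, $k\to\infty$ and $\delta\to0$, in this order.
\end{proof}

We pass to a subsequence along which the distribution of $(t,\varrho_N,Z_N)$ under $dt\,f_t\,d\pi_1$ converges to a measure $\PP(dt,d\rho,dZ)$. Integration with respect to $\PP$ is denoted by $\EE$. For $\varphi\in C(\T)$ we have $\langle\varphi,\varrho_N\rangle=\int\varphi(u)\langle\vartheta,\ga\rangle\,dZ_N+o(1)$. So, by Lemma~\ref{ui}, $\PP$-a.e.
\begin{equation}\label{intensity}
\rho=\rho(u)\,du,\quad\text{where $\rho(u)$ is the intensity of }Z_u .
\end{equation}
For $n=1,2$ and any bounded continuous $\Phi$ on $\Omega\times(\R^d)^n$ with compact support in the last variable,
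\begin{equation}\label{camp}
\A\int\Phi\,f[\eta]\,d\eta\longrightarrow\EE\int_\T du\int\Phi\,dC^n_{Z_u}.
\end{equation}
Indeed, it suffices to consider products whose factor on $\Ga$ belongs to $\F$. The Mecke formula turns the left-hand side into $\A[f\widetilde\Phi]+o(1)$, where $\widetilde\Phi=\sum_\eta\Phi(\,\cdot\,,\ga\setminus\eta,\eta)$ is continuous and bounded by $C|\ga\cap\La|^n$. Lemma~\ref{ui} then applies.

\begin{proposition}\label{loceq}
There is a measurable function $z=z(Z,u)\ge0$, with $\EE\int z^2du<\infty$, such that a.e.\ the following holds. If $z>0$, then $Z_u=\pi_z$. If $z=0$, then $Z_u$ is concentrated on frozen configurations. In particular,
\begin{equation}\label{alt}
\rho=z\ \text{ on }\{z>0\},\qquad\rho\le\rho_*\ \text{ on }\{z=0\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $O$ be admissible, and let $\beta_1,\beta_2$ be continuous probability densities with compact support in $O$. Let $\iota_\delta$ be a continuous probability density supported in $\{|v|\le\delta\}$, and let $\Phi$ be a product function on $\Omega$ as above. By \eqref{far}, Lemma~\ref{ui} and the Cauchy--Schwarz inequality,
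\[
\limsup_N\Bigl|\A\Bigl[\Phi\int\beta_1(p)f[p]\,dp\Bigr]-\A\Bigl[\Phi\iint\iota_\delta(v)\beta_2(q)f[q+Nv]\,dq\,dv\Bigr]\Bigr|\le C\delta .
\]
The first term converges by \eqref{camp}. Let $b(\ga)$ be the sum of $\beta_2$ over the ordered pairs in $\ga$. By the Mecke formula, the second term is
\[
\A\Bigl[f\,\Phi\int\iota_\delta(u'-X/N)\,b(\ga')\,Z_N(du',d\ga')\Bigr]+o(1).
\]
Here we used that removing the pair affects the local factor of $\Phi$ only if the pair is within a bounded distance of $X$. Such pairs contribute $O(N^{-d})$. By Lemma~\ref{ui}, we may let $N\to\infty$ and then $\delta\to0$. With $k_O:=\int b\,dZ_u$, we obtain that a.e.
\begin{equation}\label{pairmecke}
C^2_{Z_u}(d\ga,dp)=k_O\,Z_u(d\ga)\,dp\qquad\text{on }\Ga\times O .
\end{equation}
We use this for a countable admissible cover of the mobile pairs which includes $B^2$. Put $z^2:=k_{B^2}$ and $\mu:=Z_u$. The function $z^2$ is integrable by Lemma~\ref{ui}.

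Let $z>0$. By \eqref{pairmecke}, $C^3_\mu=z^2C^1_\mu(d\ga,dx)\,dy\,dv$ on $\Ga\times B^3$. As $C^3_\mu$ is symmetric, $C^1_\mu=\nu\otimes dx$ on $\Ga\times B$ for a finite measure $\nu$. The same holds on every translate of $B$, with the same $\nu$ because translates overlap. Hence $C^1_\mu=\nu\otimes dx$ and $C^2_\mu=C^1_\nu(d\ga,dy)\,dx$ everywhere. The symmetry of $C^2_\mu$ and \eqref{pairmecke} now give $C^1_\nu=z^2\mu\otimes dy$. Thus $\mu':=\mu+\nu/z$ satisfies $C^1_{\mu'}=z\mu'\otimes dx$, so it is a multiple of $\pi_z$. Since $\mu\le\mu'$ is translation invariant and $\pi_z$ is ergodic, $\mu=\pi_z$.

Let $z=0$. Then $\mu$-a.s.\ no translate of $B$ contains two points. Suppose that some $k_O$ is positive. Then $\mu\ne\delta_\emptyset$, so for each $p\in O$ the set $B+x_1$ meets $\ga$ with positive probability. By \eqref{pairmecke}, $\mu$ then charges configurations with two points in a translate of $B$, a contradiction. So all $k_O$ vanish, and $\mu$-a.s.\ there is no mobile pair.
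\end{proof}

We now identify the correction of order $1/N$ to the local state. Integrals which contain $w$ are taken over $\{z>0\}$.

\begin{proposition}\label{grad}
For $\PP$-a.a.\ $(t,\rho,Z)$ we have $z\in H^1(\T)$. There are a further subsequence and a family of forms
\[
w\in z^{-1}\nabla z\cdot\Si+\HH_z ,
\]
depending measurably on $(t,\rho,Z,u)$, such that, for all $t\in[0,T]$ and all bounded continuous $\Phi$ on $\Omega\times\R^{4d}$,
\begin{gather}
\A\Bigl[\1_{[0,t]}\int\ka\,\Phi\,N(f[q]-f[p])\,dm\Bigr]\longrightarrow\EE\,\1_{[0,t]}\int_\T z^2(w,\Phi)_z\,du,\label{flux}\\
\EE\,\1_{[0,t]}\int_\T\nabla z\cdot S(z)\nabla z\,du\le\EE\,\1_{[0,t]}\int_\T z^2\|w\|_z^2\,du\le\liminf_N\I_N(t).\label{lsc}
\end{gather}
Moreover, $\A\int N|f[q]-f[p]|\,dm$ is bounded.
\end{proposition}

\begin{proof}
\emph{Step 1: moves of a pair.} Define $\alpha_N(\Phi):=\A\int\Phi\,\frac12(f[p]+f[q])\,dm$. By \eqref{camp} and Proposition~\ref{loceq}, $\alpha_N$ converges weakly to $\PP\,du\,z^2\pi_z(d\ga)\,dm$. The functions $g_N:=2N(f[q]-f[p])/(f[p]+f[q])$ satisfy $\int\1_{[0,t]}\ka g_N^2\,d\alpha_N\le\I_N(t)$. Lemma~\ref{weak} provides a function $w$ for which \eqref{flux}, the second inequality in \eqref{lsc} and the last assertion hold. The indicator is harmless, since the limit of $\alpha_N$ charges no single time.

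\emph{Step 2: moves of one particle.} The proof of Lemma~\ref{helper} uses only the Mecke formula in a bounded region, translation invariance and Lemma~\ref{move}. Hence it applies to $U(\eta)=N\sqrt{f[\eta]}$, with $\A$ in place of $E_z$. Let $R$ be as in the proof of Proposition~\ref{series}, and consider the open sets $\mathcal O_r:=\{R(\ga)\le r,\ |x|<r,\ |y|<r\}$, $r\in\N$. We obtain
\[
N^2\,\A\iint\1_{\mathcal O_r}\bigl(\sqrt{f[y]}-\sqrt{f[x]}\bigr)^2dx\,dy\le C_r .
\]
For each $r$, we apply Lemma~\ref{weak} as in Step~1, with the weight $\frac12(f[x]+f[y])$, and we take a diagonal subsequence. The limits agree on the open sets $\mathcal O_r$. These sets are negligible where $z=0$, and their union has full measure where $z>0$. So there is a function $V$ such that
\begin{equation}\label{limV}
\A\iint\Phi\,N(f[y]-f[x])\,dx\,dy\longrightarrow\EE\int_\T z\,E_z\iint\Phi V\,dx\,dy\,du
\end{equation}
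for all bounded continuous $\Phi$ which vanish outside some $\mathcal O_r$.

\emph{Step 3: $V$ is a cocycle with closed form $w$.} The identity \eqref{C2} holds for $f[y]-f[x]$ and passes to the limit by \eqref{limV}. The substitution $X\mapsto X+a$ changes $X/N$ by $o(1)$, which gives \eqref{C1} a.e.\ for each fixed $a$. For a.a.\ $(t,\rho,Z,u)$, the set of valid $a$ is then a subgroup of full measure, so it is $\R^d$. Next, write
\[
f[q]-f[p]=\bigl(f[y_1,x_2]-f[x_1,x_2]\bigr)+\bigl(f[y_1,y_2]-f[y_1,x_2]\bigr).
\]
We test this against a bounded continuous product function $\Phi$, local in $\ga$, with $p$ and $q$ confined to a ball. We require that $\Phi$ vanish when $R(\ga)$ is large, and when $\ga$ has many points in that ball. By the Mecke formula in $x_2$, the first bracket yields, up to $o(1)$, the left-hand side of \eqref{limV} in the variables $x_1,y_1$, with the test function
\[
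\sum_{x_2\in\ga}\int\Phi(\,\cdot\,,\ga\setminus x_2,p,q)\,dy_2 .
\]
This function is bounded and continuous, and it vanishes outside some $\mathcal O_r$. We pass to the limit and apply the Mecke formula for $\pi_z$. The result is the integral of $z^2\Phi\,V(\ga\cup x_2;x_1,y_1)$. The second bracket is treated in the same way, and so is the opposite order of the two moves. This proves \eqref{C3}. Comparison with Step~1 identifies $w$ as the closed form of $V$.

\emph{Step 4: the slope.} By Theorem~\ref{closed}, $w\in\xi\cdot\Si+\HH_z$. The vector $\xi$ is measurable by \eqref{slope}, and $\EE\int z^2|\xi|^2du<\infty$ by \eqref{ell}. We put $\xi=0$ where $z=0$. Let $\Phi=\Phi(t,\rho,Z)$ be continuous, $\varphi\in C^\infty(\T)$ and $|a|\le r_0$. A shift of $X$ gives
\begin{multline*}
\A\Bigl[\Phi\,\varphi\bigl(\tfrac XN\bigr)\iint\beta(p)\beta(q-a)N(f[q]-f[p])\,dp\,dq\Bigr]\\
=\A\Bigl[\Phi\,N\Bigl(\varphi\bigl(\tfrac{X-a}N\bigr)-\varphi\bigl(\tfrac XN\bigr)\Bigr)\int\beta(p)f[p]\,dp\Bigr].
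\end{multline*}
By \eqref{flux}, \eqref{slope} and \eqref{camp}, the limit of this identity is
\[
\EE\,\Phi\int2z^2\,\xi\cdot a\,\varphi\,du=-\EE\,\Phi\int z^2\,a\cdot\nabla\varphi\,du .
\]
Hence $\nabla(z^2)=2z^2\xi$ weakly, $\PP$-a.e. Differentiating $(z^2+\delta)^{1/2}$ and letting $\delta\to0$, we get $z\in H^1$ and $\nabla z=z\xi$. The first inequality in \eqref{lsc} now follows from \eqref{defS}.
\end{proof}

\begin{corollary}\label{cont}
The matrix $S$ is continuous on $(0,\infty)$.
\end{corollary}

\begin{proof}
The function $\xi\cdot S(z)\xi$ is an infimum of continuous functions, so it is upper semicontinuous. Let $z_k\to z>0$, and let $w_k=\xi\cdot\Si+w_{F_k}$ be optimal at $z_k$ up to an error $1/k$. Let $V_k$ be the corresponding cocycles. Lemmas~\ref{helper} and~\ref{weak} allow us to repeat Steps~1--3 for the measures $w_k\pi_{z_k}$ and $V_k\pi_{z_k}$. The limit is a cocycle at intensity $z$ with $\|w\|_z\le\liminf\|w_k\|_{z_k}$. By Theorem~\ref{closed} and \eqref{slope}, $w\in\xi\cdot\Si+\HH_z$. This gives lower semicontinuity.
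\end{proof}

We end with a standard lower bound for the entropy. We write $H(\cdot|\cdot)$ for the relative entropy, $H(\mu):=H(\mu|\pi_1)$ and $h(r):=r\log r-r+1$. A superscript $\La$ denotes the law of $\ga\cap\La$.

\begin{lemma}\label{entropy}
Let $\mu^N$ be laws on $\{|\ga|\le MN^d\}$ with $H(\mu^N)\le CN^d$, under which $(\varrho_N,Z_N)$ converges in distribution to $(\rho,Z)$. Then \eqref{intensity} holds a.s. For every $\La=(0,\ell)^d$,
\[
E\int_\T\Bigl[h(\rho(u))+\ell^{-d}H\bigl(Z_u^\La\,\big|\,\pi^\La_{\rho(u)}\bigr)\Bigr]du\le\liminf_NN^{-d}H(\mu^N).
\]
\end{lemma}

\begin{proof}
Let $g(u,\ga)$ depend on $\ga$ through $\ga\cap\La$, with $E_1e^{g(u,\cdot)}\le1$ for all $u$. Put $n=\lfloor N/\ell\rfloor^d$. Then $nZ_N(g)$ is an average, over the shifts of a grid, of sums of $n$ terms which are independent under $\pi_1$. By Jensen's inequality, $\int e^{nZ_N(g)}d\pi_1\le1$. For $k$ such functions, the entropy inequality gives
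\[
\int\max_{i\le k}Z_N(g_i)\,d\mu^N\le n^{-1}\bigl(H(\mu^N)+\log k\bigr).
\]
First take $g=\theta(|\ga\cap\La|-r)_+$ minus its normalizing constant, and let $N$, $r$ and $\theta$ tend to infinity in this order. We see that $|\ga\cap\La|$ is uniformly integrable, which gives \eqref{intensity}. Next take bounded continuous $g_i$, and let $N\to\infty$ and then $k\to\infty$. By the variational formula for the entropy, $\sup_iZ(g_i)=\int H(Z^\La_u|\pi_1^\La)\,du$ for a suitable countable family. Finally, $H(Z_u^\La|\pi_1^\La)=\ell^dh(\rho(u))+H(Z_u^\La|\pi^\La_{\rho(u)})$.
\end{proof}

\section{Hydrodynamic scaling}

Put $D(z):=zS(z)$ and $D(0):=0$. By \eqref{ell} and Corollary~\ref{cont}, $D$ is continuous on $[0,\infty)$. A \emph{weak solution} of \eqref{pde} on $[0,T]$ is a bounded non-negative function $\rho\in L^2(0,T;H^1(\T))$ such that
\[
\langle\varphi,\rho_t\rangle=\langle\varphi,\rho_0\rangle-\int_0^t\int_\T\nabla\varphi\cdot D(\rho_s)\nabla\rho_s\,du\,ds,\qquad\varphi\in C^\infty(\T),\ t\le T .
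\]
Uniqueness follows by doubling the variables, as in \cite{CP}. We include the short proof.

\begin{proposition}\label{unique}
A weak solution is determined by $\rho_0$.
\end{proposition}

\begin{proof}
Let $\rho=\rho_t(u)$ and $\bar\rho=\bar\rho_t(v)$ be two solutions. Let $\omega$ be a smooth probability density on $\T$. Let $\psi$ be a smooth convex approximation of $|\cdot|$, with $\psi''$ supported in $[-\delta,\delta]$ and $\int\psi''=2$. The time derivatives of $\rho$ and $\bar\rho$ lie in $L^2(0,T;H^{-1})$, and $(\nabla_u+\nabla_v)\omega(u-v)=0$. Therefore
\begin{align*}
\frac d{dt}\iint\omega(u-v)\psi(\rho-\bar\rho)
&=-\iint\omega\,\psi''\,(\nabla\rho-\nabla\bar\rho)\cdot\bigl(D(\rho)\nabla\rho-D(\bar\rho)\nabla\bar\rho\bigr)\\
&\le\iint\omega\,\nabla\rho\cdot\mathsf E(\rho,\bar\rho)\nabla\bar\rho ,
\end{align*}
where $\mathsf E(r,s):=\psi''(r-s)\bigl(D(r)+D(s)-2D(r)^{1/2}D(s)^{1/2}\bigr)$. In the last step we dropped the square of $D(\rho)^{1/2}\nabla\rho-D(\bar\rho)^{1/2}\nabla\bar\rho$. Integration by parts in $u$ and $v$ turns the right-hand side into
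\[
-\sum_{i,j}\iint\partial_i\partial_j\omega(u-v)\int_0^{\rho}\!\int_0^{\bar\rho}\mathsf E_{ij}(r,s)\,ds\,dr\,du\,dv .
\]
Since $D$ is continuous, this tends to zero uniformly as $\delta\to0$. So $\iint\omega|\rho-\bar\rho|$ does not increase. It remains to let $\omega$ tend to the Dirac measure.
\end{proof}

A \emph{cylinder functional} has the form $\Psi(\rho)=g(\langle\varphi_1,\rho\rangle,\dots,\langle\varphi_k,\rho\rangle)$, with $g\in C^2$ and $\varphi_i\in C^\infty(\T)$. We write $\nabla\Psi(\rho,u):=\sum_i\partial_ig\,\nabla\varphi_i(u)$. The next statement shows that the macroscopic entropy balance holds even if frozen regions are present.

\begin{proposition}\label{stat}
Let $\Pi_t$, $t\in[0,T]$, be a weakly continuous family of laws on the measures on $\T$ of mass at most $M$, with $\Pi_0=\delta_{\rho_0}$ and $0\le\rho_0\in L^\infty(\T)$. Let $\PP$ be a measure on triples $(t,\rho,z)$ whose $(t,\rho)$-marginal is $dt\,\Pi_t$. Assume that $\rho\in L^1$, $0\le z\in H^1$ and \eqref{alt} hold $\PP$-a.e., and that $\EE\int|\nabla z|^2du<\infty$. Assume finally that, for all $t$ and all cylinder functionals,
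\begin{equation}\label{liouville}
\int\Psi\,d\Pi_t-\Psi(\rho_0)=-\EE\,\1_{[0,t]}\int_\T\nabla\Psi\cdot D(z)\nabla z\,du .
\end{equation}
Then, for every $t$, we have $\essinf\rho_0\le\rho\le\esssup\rho_0$ for $\Pi_t$-a.a.\ $\rho$, and
\begin{equation}\label{balance}
\iint h(\rho)\,du\,d\Pi_t+\EE\,\1_{[0,t]}\int_\T\nabla z\cdot S(z)\nabla z\,du=\int_\T h(\rho_0)\,du .
\end{equation}
If $z=\rho$ $\PP$-a.e., then \eqref{pde} has a weak solution $\rho_t$ starting from $\rho_0$, and $\Pi_t=\delta_{\rho_t}$.
\end{proposition}

\begin{proof}
We use a commutator estimate in the style of \cite{DL}. Let $\mathsf k$ be the probability density on $\R^d$ proportional to $\exp(-\sqrt{1+|v|^2})$. It satisfies $|\nabla\mathsf k|\le\mathsf k$. Being log-concave, it also satisfies a Poincar\'e inequality \cite{Bob}. Write $g^\delta(u):=\int g(u+\delta v)\mathsf k(v)\,dv$, and put
\[
j:=D(z)\nabla z,\quad\chi:=\rho-z,\quad\mathsf e:=(|\nabla z|^2)^\delta,\quad\alpha:=(\1_{\{z=0\}})^\delta .
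\]
Let $\psi\ge0$ be a convex $C^2$ function on $[0,\infty)$, with $(1+r)\psi''(r)$ bounded. We apply \eqref{liouville} to $\psi(\rho^\delta(u))$ and integrate over $u$:
\begin{equation}\label{moll}
\iint\psi(\rho^\delta)\,du\,d\Pi_t-\int\psi(\rho_0^\delta)\,du=-\EE\,\1_{[0,t]}\int\psi''(\rho^\delta)\bigl(\nabla z^\delta+\nabla\chi^\delta\bigr)\cdot j^\delta du .
\end{equation}
By the Poincar\'e inequality,
\[
\iint|z(u+\delta v)-z(u+\delta v')|^2\,\mathsf k(v)\mathsf k(v')\,dv\,dv'\le C\delta^2\mathsf e .
\]
Consequently $(z^2)^\delta\le(z^\delta)^2+C\delta^2\mathsf e$ and $\alpha\,(z^2)^\delta\le C\delta^2\mathsf e$. We also have
\[
|j^\delta|^2\le C(z^2)^\delta\,\mathsf e,\qquad|\nabla z^\delta|\le\min\bigl(\mathsf e^{1/2},z^\delta/\delta\bigr),\qquad|\nabla\chi^\delta|\le\rho_*\alpha/\delta .
\]
Combining these bounds, we get
\[
|\nabla z^\delta|\,|j^\delta|\le Cz^\delta\mathsf e,\qquad|\nabla\chi^\delta|\,|j^\delta|\le C\alpha^{1/2}\mathsf e .
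\]
Since $z^\delta\le\rho^\delta$, the last integrand in \eqref{moll} is bounded by $C\mathsf e$. As $\delta\to0$, we have $\mathsf e\to|\nabla z|^2$ in $L^1(\PP\otimes du)$, and $\alpha^{1/2}\mathsf e\to\1_{\{z=0\}}|\nabla z|^2=0$ in measure. By Vitali's theorem,
\begin{equation}\label{chain}
\iint\psi(\rho)\,du\,d\Pi_t+\EE\,\1_{[0,t]}\int\psi''(z)\nabla z\cdot D(z)\nabla z\,du=\int\psi(\rho_0)\,du
\end{equation}
whenever $\Pi_t$ is concentrated on $L^1$, in particular for a.a.\ $t$. The left-hand side of \eqref{moll} converges by Jensen's inequality and Fatou's lemma.

Choosing $\psi$ which vanishes exactly on $[\essinf\rho_0,\esssup\rho_0]$, we obtain the bounds on $\rho$ for a.a.\ $t$. By weak continuity they hold for all $t$, and then so does \eqref{chain}. The choice $\psi=h(\cdot+s)$, with $s\downarrow0$, gives \eqref{balance}.

Now let $z=\rho$. We use the superposition principle in $\R^\infty$ \cite[Theorem~7.1]{AT}. It concerns a weakly continuous family of probability measures which solves the continuity equation, tested on smooth cylinder functions, for a Borel vector field with integrable components. It states that such a family consists of the marginals of a probability measure on integral curves of the field. We take the coordinates $\langle\varphi_i,\rho\rangle$, where $(\varphi_i)$ is the trigonometric basis, and the field $-\int\nabla\varphi_i\cdot D(\rho)\nabla\rho\,du$. By the bounds on $\rho$ and $\nabla\rho$, almost every curve is a weak solution starting from $\rho_0$. Proposition~\ref{unique} completes the proof.
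\end{proof}

\begin{theorem}\label{main}
Assume {\rm(c1)} and {\rm(c2)}, and let $\ka$ be as in Section~2. Let $\mu_t^N$ be the law at time $t$ of the process on $\T_N$ with generator $N^2L$. Suppose that $\varrho_N\to\rho_0\,du$ in probability under $\mu_0^N$, where $0\le\rho_0\in L^\infty(\T)$, and that one of the following holds:
\begin{itemize}
\item[\rm(A)] $N^{-d}H(\mu_0^N)\to\int h(\rho_0)\,du$;
\item[\rm(B)] $H(\mu_0^N)\le CN^d$, $\essinf\rho_0>0$ and $\int\rho_0\,du>\rho_*$.
\end{itemize}
Then \eqref{pde} has a unique global weak solution $\rho_t$ starting from $\rho_0$. For every $t\ge0$,
\[
\varrho_N\to\rho_t\,du\qquad\text{in probability under }\mu_t^N .
\]
In case {\rm(A)} we have in addition, for every $t\ge0$,
\[
N^{-d}H(\mu_t^N)\to\int_\T h(\rho_t)\,du,\qquad Z_N\to du\,\pi_{\rho_t(u)}\quad\text{in probability under }\mu_t^N .
\]
\end{theorem}

Condition (A) holds for the Poisson measure with intensity $\rho_0(\cdot/N)$, whose entropy is exactly $N^d\int h(\rho_0)\,du$.

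\begin{proof}
\emph{Step 1: a priori bounds.} Let $M=1+\int\rho_0\,du$. Split $\mu_t^N=\theta_N\mu'_t+(1-\theta_N)\mu''_t$ according to the conserved event $|\ga|\le MN^d$, so that $\theta_N\to1$. Then
\[
H(\mu_t^N)=\theta_NH(\mu_t')+(1-\theta_N)H(\mu_t'')+O(1).
\]
By this and Lemma~\ref{entropy}, $\mu'_0$ satisfies the same hypotheses as $\mu_0^N$. In case (A) we also get $(1-\theta_N)H(\mu_t'')\le(1-\theta_N)H(\mu_0'')=o(N^d)$. So we may assume that $|\ga|\le MN^d$.

Fix $T$, and let $f_t=d\mu_t^N/d\pi_1$. From \eqref{green} and $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$, we get
\begin{equation}\label{micro}
N^{-d}H(\mu_t^N)+\I_N(t)\le N^{-d}H(\mu_0^N).
\end{equation}
This follows by differentiation if $\log f_0$ is bounded on $\{|\ga|\le MN^d\}$, and in general by approximation and Fatou's lemma. Thus \eqref{hyp} holds. From any subsequence we extract a further one as in Section~4.

\emph{Step 2: the continuity equation.} For $\Theta=\Psi(\varrho_N)$, Taylor's formula gives
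\[
N^{d+1}(\Theta[q]-\Theta[p])=\nabla\Psi(\varrho_N,X/N)\cdot\Si+O(N^{-1}),
\]
uniformly on the support of $m$. By \eqref{green} and \eqref{flux},
\begin{equation}\label{conteq}
\lim_N\int\Psi(\varrho_N)\,d\mu_t^N=\Psi(\rho_0)-\EE\,\1_{[0,t]}\int z^2\,\nabla\Psi\cdot(w,\Si)_z\,du .
\end{equation}
So the law of $\varrho_N$ under $\mu_t^N$ converges, for every $t$, to a law $\Pi_t$ which is weakly continuous in $t$. The $(t,\rho)$-marginal of $\PP$ is $dt\,\Pi_t$.

\emph{Step 3: the current.} Take $\Theta=N^{-1}\Psi(\varrho_N)\,Z_N(\varphi\otimes F)$, with $\varphi\in C^\infty(\T)$ and $F\in\F$. Then $\Theta=O(N^{-1})$, while
\[
N^{d+1}(\Theta[q]-\Theta[p])=\Psi(\varrho_N)\,\varphi(X/N)\,w_F+O(N^{-1}).
\]
By \eqref{green}, \eqref{flux} and a monotone class argument,
\begin{equation}\label{cell}
\EE\int\Phi\,z^2(w,w_F)_z\,du=0
\end{equation}
for every bounded measurable $\Phi=\Phi(t,\rho,u)$.

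Fix $e\in\R^d$ and $\delta>0$. We have
\[
\|e\cdot\Si+w_F-w_e^*\|_z^2=\|e\cdot\Si+w_F\|_z^2-e\cdot S(z)e .
\]
By Corollary~\ref{cont}, there are a countable Borel partition $(J_k)$ of $(0,\infty)$ and functions $F_k\in\F$ for which this quantity is at most $\delta^2$ when $z\in J_k$. Since $z=\rho(u)$ on $\{z>0\}$, we may apply \eqref{cell} with $\Phi\,\1_{J_k}(\rho(u))$ and $F_k$. Summing over $k$ and using \eqref{proj}, we get
\[
\Bigl|\EE\int\Phi\,\bigl(z^2(w,e\cdot\Si)_z-e\cdot D(z)\nabla z\bigr)du\Bigr|\le\delta\,\|\Phi\|_\infty\,\EE\int z^2\|w\|_z\,du .
\]
The last integral is finite and $\delta$ is arbitrary. Hence \eqref{conteq} is the equation \eqref{liouville}, and Proposition~\ref{stat} applies.

\emph{Step 4: there is no frozen mass.} In case (A), we combine \eqref{micro}, \eqref{lsc} and \eqref{balance} to obtain
\begin{equation}\label{upper}
\limsup_NN^{-d}H(\mu_t^N)\le\iint h(\rho)\,du\,d\Pi_t,\qquad t\in[0,T].
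\end{equation}
We integrate this over $t$ and use the convexity of $H$. Lemma~\ref{entropy}, applied to $T^{-1}\int_0^T\mu_t^Ndt$, then shows that $\EE\int H(Z_u^\La|\pi^\La_{\rho(u)})\,du=0$ for every cube $\La$. So $Z_u=\pi_{\rho(u)}$ a.e., and therefore $z=\rho$.

In case (B), Proposition~\ref{stat} and \eqref{alt} show that $z$ takes no values in $(0,\essinf\rho_0)$. As $z\in H^1(\T)$, either $z=0$ a.e.\ or $z>0$ a.e. The first alternative would give $\int\rho_0\,du=\int\rho\,du\le\rho_*$. So again $z=\rho$.

In both cases, Proposition~\ref{stat} gives $\Pi_t=\delta_{\rho_t}$. By uniqueness, the whole sequence converges. In case (A), the remaining assertions follow by comparing \eqref{upper} with Lemma~\ref{entropy} for $\mu_t^N$.
\end{proof}

\begin{remark}
The bound $H(\mu_0^N)\le CN^d$ alone is not sufficient. Let $\rho_0\le3^{-d}$ be positive, continuous and non-constant, and let $N\in3\N$. For each $a\in3\mathbb Z^d$ modulo $N$, put one uniformly distributed particle into $a+[0,1]^d$ with probability $3^d\rho_0(a/N)$, independently. This state has profile $\rho_0$ and entropy $O(N^d)$, but no particle ever moves.
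\end{remark}

\section{Vlasov-type scaling on the diffusive time scale}

In this section $\ka\equiv1$. Following \cite{FKKL2}, we replace $L$ by $\eps L$ and consider densities of order $\eps^{-1}$. For fixed $\eps$, Theorem~\ref{main} shows that $\eps\varrho_N$ is governed by \eqref{pde} with the matrix $S(\rho/\eps)$. By Proposition~\ref{propS}, this matrix tends to $S_\infty$ as $\eps\to0$. We now let $\eps\to0$ and $N\to\infty$ together, with no relation between them. No local equilibrium is required at the initial time.

\begin{theorem}\label{joint}
Let $0\le\rho_0\in L^\infty(\T)$, and let $\rho_t$ be the weak solution of
\begin{equation}\label{pme}
\partial_t\rho=\nabla\cdot(\rho\,S_\infty\nabla\rho)
\end{equation}
which starts from $\rho_0$.

{\rm(i)} Let $\eps=\eps_N\to0$, and let $\mu_t^N$ be the law of the process on $\T_N$ with generator $\eps N^2L$. Suppose that $H(\mu_0^N|\pi_{1/\eps})\le CN^d/\eps$, and that $\eps\varrho_N\to\rho_0\,du$ in probability under $\mu_0^N$. Then $\eps\varrho_N\to\rho_t\,du$ in probability under $\mu_t^N$, for every $t\ge0$.

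{\rm(ii)} Let $k^N$ be the non-negative solution of the kinetic equation \eqref{kin} in $L^\infty(\T_N)$ with $k_0^N=\rho_0(\cdot/N)$. Then $k^N_{N^2t}(Nu)\,du\to\rho_t\,du$ weakly, for every $t\ge0$.
\end{theorem}

\begin{proof}
(i) As before, we may assume that $\eps|\ga|\le MN^d$. Let $f_t=d\mu_t^N/d\pi_{1/\eps}$, and write $\A_s$ for $\A$ with $\pi_s$ in place of $\pi_1$. For the reference measure $\pi_{1/\eps}$, the right-hand side of \eqref{green} acquires the factor $\eps^{-2}$. Hence the entropy inequality becomes
\begin{equation}\label{diss}
N^2\,\A_{1/\eps}\int\bigl(\sqrt{f[q]}-\sqrt{f[p]}\bigr)^2dm\le C ,
\end{equation}
and the increment of $\int\Psi(\eps\varrho_N)\,d\mu_s^N$ over $[0,t]$ equals
\begin{equation}\label{incr}
-\A_{1/\eps}\Bigl[\1_{[0,t]}\int N(f[q]-f[p])\bigl(\nabla\Psi(\eps\varrho_N,X/N)\cdot\Si+O(N^{-1})\bigr)dm\Bigr].
\end{equation}

We reduce the problem to a bounded density by thinning. Fix $n\in\N$, and keep each particle independently with probability $n\eps$. Under $\pi_{1/\eps}$, the kept part $\ga'$ and the rest $\ga''$ are independent, with laws $\pi_n$ and $\pi_{1/\eps-n}$. Put
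\[
\tilde f_t(\ga'):=\1_{\{|\ga'|\le2nMN^d\}}\int f_t(\ga'\cup\ga'')\,\pi_{1/\eps-n}(d\ga'').
\]
The function $(\sqrt a-\sqrt b)^2$ is jointly convex. So \eqref{diss} holds for $\tilde f$ and $\A_n$, with the same constant. Given $\ga$ with $\eps|\ga|\le MN^d$, Chebyshev's inequality shows that $|\ga'|+2\le2nMN^d$ with probability tending to one. It also shows that $\varrho_N(\ga')/n-\eps\varrho_N(\ga)\to0$ weakly in probability. Both statements are uniform in $\ga$.

Thus $\tilde f_t\pi_n$ has total mass $1-o(1)$. After normalization, its density with respect to $\pi_1$ satisfies \eqref{hyp}, with $\I_N(T)\le Cn^2$. By Lemma~\ref{ui}, for large $N$,
\[
\A_{1/\eps}\int(f[p]+f[q])\,dm\le2\,\A_n\int(\tilde f[p]+\tilde f[q])\,dm\le C_n .
\]
By this bound, \eqref{diss} and the Cauchy--Schwarz inequality, the expression \eqref{incr} equals
\[
-\A_n\Bigl[\1_{[0,t]}\int N(\tilde f[q]-\tilde f[p])\,\nabla\Psi(\varrho_N/n,X/N)\cdot\Si\,dm\Bigr]+o(1).
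\]
We apply Section~4 to the thinned states, and we denote their limiting profile by $n\rho$. Along a subsequence common to all $n$, the laws of $\eps\varrho_N$ converge to a weakly continuous family $\Pi_t$. For each $n$, the $(t,\rho)$-marginal of the measure $\PP=\PP_n$ is $dt\,\Pi_t$, and
\begin{gather}
\int\Psi\,d\Pi_t-\Psi(\rho_0)=-n^{-2}\,\EE_n\1_{[0,t]}\int z^2\,\nabla\Psi(\rho,u)\cdot(w,\Si)_z\,du,\label{thin}\\
\EE_n\int\bigl(|\nabla z|^2+z^2\|w\|_z^2\bigr)du\le Cn^2.\notag
\end{gather}
By \eqref{alt}, $(\rho-\rho_*/n)_+=(z-\rho_*)_+/n$. Letting $n\to\infty$, we conclude that $\rho\in H^1$ a.e., and that $\int_0^T\!\int\|\nabla\rho\|_{L^2}^2\,d\Pi_t\,dt<\infty$. Moreover, $n^{-2}z\nabla z=\1_{\{z>0\}}\rho\nabla\rho$. By \eqref{meanfield} and \eqref{alt},
\[
\bigl|n^{-2}z^2(w,\Si)_z-\rho\,S_\infty\nabla\rho\bigr|\le Cn^{-2}z^{3/2}\|w\|_z+Cn^{-1}|\nabla\rho| .
\]
Since $\int z\,du\le nM$, the right-hand side has integral $O(n^{-1/2})$. So, as $n\to\infty$, \eqref{thin} becomes \eqref{liouville} with $z=\rho$ and $D(r)=rS_\infty$. The proofs of Propositions~\ref{unique} and~\ref{stat} apply unchanged to this $D$, and they give $\Pi_t=\delta_{\rho_t}$.

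(ii) On $\T_N$, the gain term of \eqref{kin} is bounded in terms of the conserved mass, so $k^N$ exists for all times. Write $k=k^N_{N^2t}$, and replace $f[p]$ by $k(x_1+X)k(x_2+X)$ and $\eps\varrho_N$ by $k(Nu)\,du$. Then \eqref{diss} is Boltzmann's $H$-theorem for \eqref{kin}, and \eqref{incr} is the weak form of \eqref{kin}. Let $\ga'$ be a Poisson configuration with intensity $nk$. Its density with respect to $\pi_n$ is multiplied by $k(x)$ when a point $x$ is added. The rest of the proof of (i) therefore applies to $\ga'$ without change.
\end{proof}

\begin{example}
If $c(-p,-q)=c(p,q)$, then reflection through the midpoint of $p$ proves \eqref{nodrift}. In this case \eqref{pde} is the porous medium equation \eqref{pme} at every density. For instance, as in \cite{FKKL2}, let $c(p,q)=c'(x_1,x_2,y_1,y_2)+c'(x_2,x_1,y_1,y_2)$ with
\[
c'(x_1,x_2,y_1,y_2)=a(x_1-y_1)a(x_2-y_2)\bigl[b(x_1-x_2)+b(y_1-y_2)\bigr].
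\]
Here we take even, continuous, compactly supported probability densities $a$ and $b$, with $a(0)b(0)>0$. The hydrodynamic equation is then
\[
\partial_t\rho=\sum_{i,j}A_{ij}\,\partial_i\partial_j(\rho^2),\qquad A_{ij}=\int v_iv_j\,a(v)\,dv .
\]
Now take a reflection invariant rate of range $1$, and multiply it by
\[
1+\tfrac12\Si_1\bigl(|x_1-x_2|^2-|y_1-y_2|^2\bigr),
\]
where $\Si_1$ is the first coordinate of $\Si$. Conditions (c1) and (c2) still hold, but \eqref{nodrift} fails for $x_1=x_2$. For this rate $S(z)\ne S_\infty$ for all $z$, so the kinetic equation gives the correct diffusion matrix only in the limit of infinite density.
\end{example}

\end{document}
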